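\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{\sc Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Lh}{\widehat{L}}
\newcommand{\Oh}{\widehat{\Omega}}
\newcommand{\Bh}{\widehat{\mathrm{B}}_\iota}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ei}{\mathbb{E}_\infty}
\newcommand{\Li}{\mathcal{L}_\infty}

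\title{The Nullstellensatz for $\Ei$-coalgebras\\ and curved absolute $\Li$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A non-zero cocommutative coalgebra over an algebraically closed field has a point. We determine what remains of this Nullstellensatz for $\Ei$-coalgebras in characteristic zero, or equivalently for curved absolute $\Li$-algebras, where it asks for a Maurer--Cartan element. It holds whenever the homology is bounded above, with no finiteness or nilpotence hypothesis. It fails when the homology is only bounded below. We construct a non-zero connective $\Ei$-coalgebra which has approximate points of every order, but no point with coefficients in any commutative dg algebra with non-zero homology. No non-zero finite dimensional, strict, or bounded above coalgebra maps to it. Consequently, $\Ei$-coalgebras are not generated under colimits by formal schemes, and curved absolute $\Li$-algebras are not determined by their deformation functors.
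\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\textbf{Global picture.} Cocommutative coalgebras are geometric objects. Each is the union of its finite dimensional subcoalgebras, which are dual to Artinian algebras, so a cocommutative coalgebra is a formal scheme. The first consequence is a Nullstellensatz: over an algebraically closed field $\kk$, every non-zero cocommutative coalgebra $C$ has a \emph{point}, that is, a morphism $\kk\to C$ \cite{Swe}. Derived deformation theory builds on this picture. In characteristic zero, the theorem of Lurie and Pridham \cite{Lur,Pri} identifies formal moduli problems with one marked point and dg Lie algebras.

The coalgebras of homotopy theory are cocommutative only up to coherent homotopy, and they come with no marked point. Roca i Lucio \cite{RiL}, building on Le Grignou--Lejay \cite{LGL}, identified their Koszul duals. These are the complete \emph{curved absolute $\Li$-algebras}, and the complete bar construction $\Bh$ is a right Quillen equivalence from them to homotopy cocommutative coalgebras. By Petersen--Roca i Lucio--Yalin \cite{PRY}, both sides present the $\infty$-category of $\Ei$-coalgebras in the derived category of $\kk$. The points of $\Bh\g$ are the Maurer--Cartan elements of $\g$, and they form the space $\mathcal{R}(\g)$ produced by the integration functor.

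\medskip

\textbf{Motivations.} The article \cite{RiL} ends with a proposal. It attaches to $\g$ a deformation functor $\mathrm{Def}_\g$, defined on all dg Artinian algebras, augmented or not, and suggests that curved absolute $\Li$-algebras should correspond to formal moduli problems without base point. It also considers an intrinsic class of equivalences, the $\alpha$-quasi-isomorphisms, which are tested at each Maurer--Cartan element $\alpha$. Both ideas try to recover an $\Ei$-coalgebra from its points and their formal neighborhoods. They therefore depend on a prior question.
\[
\textit{Does every non-zero $\Ei$-coalgebra have a point?}
\]

For strict dg coalgebras the answer is yes, and it underlies the Koszul duality of Chuang--Lazarev--Mannan \cite{CLM} and Mallon--Wang \cite{MW}. It is also yes, for degree reasons, when the homology lies in degrees $\leq 0$, or when it lies in degrees $\geq 0$ and $H_0=\kk$. These are the ranges of classical deformation theory and of rational homotopy theory.

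The closest earlier results concern algebras. Mathew \cite{Mat} constructed residue fields of noetherian rational $\Ei$-rings. Burklund--Schlank--Yuan \cite{BSY} showed that every non-zero rational $\Ei$-ring maps to a $2$-periodic field. To\"en \cite{Toe} and Mathew--Mondal \cite{MM} developed the geometry of coconnective and bounded below algebras. For a coalgebra $C$ of infinite type, such results give points of the discrete algebra $C^*$. A point of $C$ is a \emph{continuous} point of $C^*$, and we shall see that this difference is decisive.

\medskip

\textbf{Framework and methods.} We represent a coalgebra by a completed free Lie algebra $\Lh(V)$ with a derivation $d$ and a curvature $\theta$. A point is then a solution of
\[
\theta+d\alpha+\tfrac12[\alpha,\alpha]=0 .
\]
Here $\alpha$ is an infinite series, but it is a \emph{finite} sum in each bracket length.

To construct solutions, we pass repeatedly to the ideal generated by the generators of non-negative degree. A class in the top homology guarantees that the process never stops, and each step pushes the curvature to a higher bracket length.

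To obstruct solutions, we use the odd Heisenberg algebras. Their central element is a Maurer--Cartan element. It lifts to the completed free resolution up to an error of arbitrarily high order as the rank grows, but it never lifts exactly. We then form an infinite product based at these approximate solutions. A solution in the product would have to correct every factor in bracket length at most two, which a finite sum cannot do.

Several ingredients have antecedents. Killing the connective cover of an algebra is in the spirit of \cite{Toe,MM}, and the use of Koszul complexes in Lemma \ref{lem:nolift} is in the spirit of \cite{Mat}. Lemma \ref{lem:approx} is an odd analogue of the partial formality of Heisenberg groups \cite{Mac}. Proposition \ref{prop:product} uses the perturbation method of Halperin--Stasheff \cite{HS}.

\medskip

\textbf{Main results.} The answer to the question depends on the side on which the homology is bounded.

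\begin{theoremintro}[Theorem \ref{thm:null} and Corollary \ref{cor:null}]
Let $\kk$ be algebraically closed of characteristic zero. Every non-zero $\Ei$-coalgebra whose homology is bounded above has a point. Equivalently, a complete curved absolute $\Li$-algebra $\g$ for which $H_*(\Bh\g)$ is bounded above has a Maurer--Cartan element if and only if $H_*(\Bh\g)\neq0$.
\end{theoremintro}

The homology may be infinite dimensional in every degree and unbounded below. The hypothesis cannot be removed, and it cannot be replaced by the opposite one.

\begin{theoremintro}[Theorem \ref{thm:pointless}]
Over every field of characteristic zero there is a non-zero $\Ei$-coalgebra $P$ with no point, whose homology has countable dimension and lies in non-negative degrees. It is represented by a curved Lie algebra $\p$ such that:
\begin{enumerate}
\item the Maurer--Cartan equation of $\p$ has a solution modulo brackets of length $>n$, for every $n$;
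\item it has no solution with coefficients in any commutative dg algebra with non-zero homology, in particular none over any field extension.
\end{enumerate}
\end{theoremintro}

Together, the two theorems show that $P$ cannot be detected by any of the usual test objects.

\begin{theoremintro}[Theorem \ref{thm:def}]
No non-zero coalgebra that is strict, or whose homology is bounded above, maps to $P$. Hence these coalgebras do not generate all $\Ei$-coalgebras under colimits. The curved absolute $\Li$-algebra of $P$ has the same deformation functor as the initial algebra, and is $\alpha$-quasi-isomorphic to it, but is not weakly equivalent to it.
\end{theoremintro}

So $\g\mapsto\mathrm{Def}_\g$ is not conservative. Whatever definition of a formal moduli problem without base point is adopted, this functor does not extend the Lurie--Pridham equivalence to all curved absolute $\Li$-algebras.

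\subsection*{Conventions}
The field $\kk$ has characteristic zero. Gradings are homological and unbounded, and products of graded spaces are taken degreewise. Unlike \cite{RiL}, we use unshifted Lie brackets. A \emph{coalgebra} is a counital $\Ei$-coalgebra in the derived $\infty$-category of $\kk$. It is \emph{non-zero} if its homology is non-zero. A \emph{strict} coalgebra is a counital cocommutative dg coalgebra. A \emph{cdga} is a unital commutative dg algebra.

\section{Quasi-free curved Lie algebras}

In this section we set up the curved Lie algebras in which all computations take place. We construct their minimal models, and we recall how they represent coalgebras.

\subsection{Definitions}
For a graded vector space $V$, let $L(V)=\bigoplus_{n\geq1}L_n(V)$ be the free graded Lie algebra, where $n$ is the \emph{length}. Set
\[
\Lh(V)=\prod_{n\geq1}L_n(V),\qquad W_p=\prod_{n\geq p}L_n(V).
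\]
Lie maps and derivations of such algebras are always continuous, so they are determined by their values on $V$.

\begin{definition}[Curved Lie algebra]
A \emph{curved Lie algebra} is a graded Lie algebra $\g$ with a derivation $d$ of degree $-1$ and an element $\theta$ of degree $-2$ such that $d^2=[\theta,-]$ and $d\theta=0$. Its \emph{twist} $\g^\beta$ by an element $\beta$ of degree $-1$ is given by
\[
d^\beta=d+[\beta,-],\qquad \theta^\beta=\theta+d\beta+\tfrac12[\beta,\beta].
\]
The element $\beta$ is a \emph{Maurer--Cartan element} if $\theta^\beta=0$. A \emph{strict morphism} is a Lie map preserving $d$ and $\theta$. A \emph{morphism} $(\phi,\beta):\m\to\g$ is a strict morphism $\phi:\m\to\g^\beta$.
\end{definition}

Morphisms compose by $(\phi,\beta)(\phi',\beta')=(\phi\phi',\beta+\phi\beta')$. The morphism $(\phi,\beta)$ sends a Maurer--Cartan element $\xi$ to the Maurer--Cartan element $\beta+\phi\xi$.

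\begin{definition}[Quasi-free and minimal algebras]
A curved Lie algebra $\g$ is \emph{quasi-free} if its underlying Lie algebra is $\Lh(V)$. We then write $\theta=\sum\theta_n$ and $d=\sum d_n$, with $\theta_n\in L_n(V)$ and $d_n(V)\subset L_n(V)$. It is \emph{minimal} if $d_1=0$ and $\theta_1=0$.

The \emph{chain complex} $C(\g)$ is the suspension of the complex $\kk t\oplus V$, where $|t|=-1$ and the differential is given by $t\mapsto-\theta_1$ and by $d_1$ on $V$.
\end{definition}

For a cdga $B$ we set $B\hot\g=\prod_n B\otimes L_n(V)$. This is a curved Lie algebra with curvature $1\otimes\theta$, and it is functorial for morphisms in $\g$.

\begin{lemma}[Minimal models]\label{lem:min}
Let $\g=\Lh(V)$ be quasi-free, and let $H=H_*(V,d_1)$. If $C(\g)$ is not acyclic, there are a minimal algebra $\m=\Lh(H)$ and a morphism $\m\to\g$.
\end{lemma}

\begin{proof}
Let $h_0\in H$ be the class of $\theta_1$. For a $d_1$-cycle $v\in V$, the length two part of $d^2v=[\theta,v]$ reads $d_1d_2v=[\theta_1,v]$. Since $H_*(L_2(V),d_1)=L_2(H)$, we get $[h_0,h]=0$ in $L_2(H)$ for all $h\in H$. If $h_0\neq0$, this forces $H=\kk h_0$, and then $C(\g)$ is acyclic. Hence $\theta_1$ is a boundary. After a twist by an element of $V_{-1}$, we may assume $\theta_1=0$.

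Write $V=H\oplus U\oplus d_1U$, with $d_1$ zero on $H$ and injective on $U$. Then $H\oplus U\oplus dU$ is again a space of free generators. The closed ideal $J$ generated by $U$ and $dU$ is stable under $d$, because $d^2u=[\theta,u]$. The quotient $\m=(\Lh(H),\bar d,\bar\theta)$ is minimal. On associated graded objects, the projection $q:\g\to\m$ is the surjective quasi-isomorphism $(L(V),d_1)\to L(H)$. Thus $\operatorname{gr}J$ is acyclic for $d_1$.

We now construct a section of $q$. Given a Lie map $\phi:\m\to\g$ with $q\phi=\mathrm{id}$ and an element $\beta\in J_{-1}$, consider the errors
\[
e=d^\beta\phi-\phi\bar d,\qquad e_0=\theta^\beta-\phi\bar\theta .
\]
The map $e$ is a $\phi$-derivation. Both errors take values in $J$, and
\[
d^\beta e+e\bar d=[e_0,\phi(-)],\qquad d^\beta e_0=-e(\bar\theta).
\]
Suppose that $e(H)$ and $e_0$ lie in $W_n$, which is automatic for $n=1$. By minimality, $e(\bar dH)$ and $e(\bar\theta)$ lie in $W_{n+1}$. So the length $n$ parts of $e(h)$ and $e_0$ are cycles of $\operatorname{gr}J$, hence boundaries. Choose primitives $y(h)$ and $y_0$ in $J\cap W_n$, with $y$ linear in $h$. Replace $\phi(h)$ by $\phi(h)-y(h)$ and $\beta$ by $\beta-y_0$. The new errors lie in $W_{n+1}$. These corrections converge, and the limit is a morphism $\m\to\g$.
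\end{proof}

\subsection{Comparison with coalgebras}

\begin{proposition}\label{prop:dict}
Every coalgebra $C$ has an associated quasi-free curved Lie algebra $\Oh C$, with the following properties.
\begin{enumerate}
\item The complex $C(\Oh C)$ is quasi-isomorphic to $C$.
\item A morphism of coalgebras $D\to C$ yields a morphism $\Oh D\to\Oh C$.
\item The coalgebra $C$ has a point if and only if $\Oh C$ has a Maurer--Cartan element.
\item For every quasi-free $\g$ there is a coalgebra $C$, with underlying complex $C(\g)$, and there are morphisms $\g\to\Oh C\to\g$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use three known facts.

First, the cobar construction $u\mathcal{C}_\infty$ of the curved Koszul dual cooperad of $u\mathcal{C}om$ is a cofibrant resolution of $u\mathcal{C}om$ \cite{HM,LG}. A $u\mathcal{C}_\infty$-coalgebra structure on $C$ is the same as a derivation making $\Oh C=\Lh(s^{-1}C\oplus\kk\vartheta)$ a curved Lie algebra whose curvature is the free generator $\vartheta$. The differential of $s^{-1}C$ is $d_1$ modulo $\vartheta$.

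Second, dg coalgebras over any cofibrant resolution of $u\mathcal{C}om$, localized at quasi-isomorphisms, present the $\infty$-category of coalgebras \cite[Theorems B and C]{PRY}.

Third, $\Oh$ is a left Quillen equivalence from $u\mathcal{C}_\infty$-coalgebras, all of which are cofibrant, to complete curved absolute Lie algebras, all of which are fibrant \cite{LGL}.

Hence homotopy classes of maps $D\to C$ are homotopy classes of strict morphisms $\Oh D\to\Oh C$. For $D=\kk$, these strict morphisms are the Maurer--Cartan elements. This proves (2) and (3). For (1), the suspensions of $t$ and $\vartheta$ span an acyclic subcomplex of $C(\Oh C)$, with quotient $C$.

For (4) we adapt a construction of \cite{CLM}. Adjoin to $\g=\Lh(V)$ free generators $t$ and $t'$ of degrees $-1$ and $-2$, with $dt=t'$ and $dt'=[\theta,t]$. Then twist by $t$. The new curvature $\vartheta=\theta+t'+\frac12[t,t]$ can replace $t'$ as a free generator. The result is therefore $\Oh C$ for a coalgebra with $s^{-1}C=\kk t\oplus V$ and underlying complex $C(\g)$. The two morphisms are $(\mathrm{inclusion},-t)$ and the projection killing $t$ and $t'$.
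\end{proof}

The second fact also applies to the resolution $u\mathcal{CC}_\infty$ used in \cite{RiL}. For a complete curved absolute $\Li$-algebra $\g$, the coalgebra $\Bh\g$ is fibrant, and the strict maps $\kk\to\Bh\g$ are the Maurer--Cartan elements of $\g$. Thus $\mathcal{R}(\g)$ is non-empty exactly when $\Bh\g$ has a point.

\section{The Nullstellensatz}

In this section the field $\kk$ is algebraically closed, and we prove Theorem A. We first choose a group-like element of $H_0$ adapted to the top homology. We then take the fiber over that element and iterate.

\subsection{Choosing a group-like element}
Let $\g=\Lh(V)$ be minimal. Write $\theta'$ for the component of $\theta$ in $L_2(V_{-1})$. For $v\in V_j$ with $j\geq-1$, write $d'v$ for the component of $d_2v$ in $[V_{-1},V_j]$.

\begin{definition}
Let $m\geq0$. A minimal algebra $\Lh(V)$ is \emph{normalized of height $m$} if $V_i=0$ for $i>m$, if $\theta'=0$, and if $d'v=0$ for some non-zero $v\in V_m$.
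\end{definition}

\begin{lemma}\label{lem:norm}
Let $\g=\Lh(V)$ be minimal, with $V$ bounded above. If $V_{\geq0}=0$, then $\g$ has a Maurer--Cartan element. Otherwise, let $m\geq0$ be the top degree of $V$. Then some twist of $\g$ is normalized of height $m$.
\end{lemma}

\begin{proof}
View $L_2(V_{-1})$ inside $V_{-1}\otimes V_{-1}$, through $[y,y']\mapsto y\otimes y'+y'\otimes y$. On $D=\kk u\oplus V_{-1}$ define
\[
\Delta u=u\otimes u-\theta',\qquad \Delta y=u\otimes y+y\otimes u-d'y .
\]
By minimality, $d_2\theta_2=0$ and $d_2^2=[\theta_2,-]$. The components of these identities in $L_3(V_{-1})$ say that $\Delta$ is coassociative. So $D$ is an ordinary cocommutative coalgebra, whose counit is the coefficient of $u$. An element $u+\beta$ is group-like exactly when $\theta'+d'\beta+\frac12[\beta,\beta]=0$, that is, when $(\theta^\beta)'=0$. Twisting by $\beta\in V_{-1}$ preserves minimality.

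Suppose $V_{\geq0}=0$. Then $\g_{-2}=V_{-2}\oplus L_2(V_{-1})$, so $\theta^\beta=(\theta^\beta)'$. Since $\kk$ is algebraically closed, $D$ has a group-like element, and this gives a Maurer--Cartan element.

Suppose now $m\geq0$. For $v\in V_m$, write $d'v=\sum[y_i,v_i]$ and $d'v_i=\sum_j[y_j,v_{ij}]$, where the $y_i$ run through a basis of $V_{-1}$. Consider the component of $d_2^2v=[\theta_2,v]$ with two letters in $V_{-1}$ and one in $V_m$. Only the part $d'v$ of $d_2v$ contributes to it. Under the identification $y\otimes y'\otimes w\mapsto[y,[y',w]]$, it reads
\[
\sum_i d'y_i\otimes v_i-\sum_{i,j}y_i\otimes y_j\otimes v_{ij}=\theta'\otimes v .
\]
This says that $v\mapsto u\otimes v-\sum y_i\otimes v_i$ makes $V_m$ a $D$-comodule. A non-zero comodule has a simple subcomodule. That subcomodule is one-dimensional, because $D$ is cocommutative and $\kk$ is algebraically closed. We obtain $v\neq0$ and a group-like element $u+\beta$ with $d'v=-[\beta,v]$. The twist $\g^\beta$ is then normalized.
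\end{proof}

\subsection{The fiber}
Let $\g=\Lh(V)$ be normalized of height $m$, and put $X=V_{<0}$ and $Y=V_{\geq0}$. Let $\fk$ be the kernel of the projection $\Lh(V)\to\Lh(X)$. It is the closed ideal generated by $Y$. In terms of coalgebras, it plays the role of the fiber of $C\to\tau_{\leq0}C$ over the chosen group-like element.

\begin{lemma}\label{lem:fiber}
The ideal $\fk$ contains $\theta$ and is stable under $d$. It is a quasi-free curved Lie algebra $\Lh(V')$, where $V'$ vanishes in degrees $>m$ and has non-zero homology in degree $m$.
\end{lemma}

\begin{proof}
We have $\Lh(X)_i=0$ for $i\geq0$, $\Lh(X)_{-1}=V_{-1}$ and $\Lh(X)_{-2}=V_{-2}\oplus L_2(V_{-1})$. For $y\in Y$, the element $dy$ has degree $\geq-1$ and lies in $W_2$, so it maps to zero in $\Lh(X)$. Hence $d\fk\subset\fk$. The curvature maps to $\theta_1+\theta'=0$.

By Lazard elimination, the kernel of $L(X\oplus Y)\to L(X)$ is free on the space
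\[
V'=\bigoplus_{p\geq0}X^{\otimes p}\otimes Y,\qquad x_1\otimes\dots\otimes x_p\otimes y\longmapsto[x_1,[\dots,[x_p,y]]].
\]
A monomial with $n$ letters in $Y$ and $p$ letters in $X$ has degree at most $nm-p$. In a fixed degree, therefore, $p$ is bounded in terms of $n$. So in each degree the filtrations of $\fk$ by $n$ and by $n+p$ define the same topology, and $\fk=\Lh(V')$. This is where boundedness above is essential.

The same estimate shows that $V'_i=0$ for $i>m$ and that $V'_m=V_m$. For $v\in V_m$, the linear part of $dv$ in $\Lh(V')$ consists of the monomials with exactly one letter in $Y$. These have degree $m-1$ and length at least two, so they lie in $[V_{-1},V_m]$. The linear part is thus $d'v$. It vanishes for some $v\neq0$, and this $v$ is not a boundary since $V'_{m+1}=0$.
\end{proof}

\begin{theorem}\label{thm:null}
Let $\g$ be a quasi-free curved Lie algebra over an algebraically closed field. If the homology of $C(\g)$ is non-zero and bounded above, then $\g$ has a Maurer--Cartan element.
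\end{theorem}

\begin{proof}
By Lemmas \ref{lem:min} and \ref{lem:norm}, we may assume that $\g=\g^{(0)}$ is normalized of some height $m\geq0$.

Suppose that $\g^{(j)}$ is normalized of height $m$, and let $\fk^{(j)}$ be its ideal from Lemma \ref{lem:fiber}. The complex $C(\fk^{(j)})$ has non-zero homology in degree $m+1$ and none above. Lemmas \ref{lem:min} and \ref{lem:norm} then give an algebra $\g^{(j+1)}$, again normalized of height $m$, and a morphism
\[
(\phi_j,\beta_j):\g^{(j+1)}\longrightarrow\fk^{(j)}\subset\g^{(j)} .
\]

In each $\g^{(j)}$, let $N_p\subset W_p$ be the closed span of the monomials of length $\geq p$ that contain a letter of negative degree. Every element of negative degree lies in $N_1$. An element of $\fk^{(j)}$ of negative degree lies in $N_2$, because each of its monomials has a letter in $X$ and a letter in $Y$. So $\phi_j$ sends generators of negative degree into $N_2$. It follows that $\phi_j(N_p)\subset N_{p+1}$.

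Let $(\Phi_j,\gamma_j):\g^{(j)}\to\g$ be the composite morphism. We have just shown that $\Phi_j$ sends every element of negative degree into $W_{j+1}$. In particular, writing $\theta^{(j)}$ for the curvature of $\g^{(j)}$,
\[
\gamma_{j+1}-\gamma_j=\Phi_j(\beta_j)\in W_{j+1},\qquad \theta^{\gamma_j}=\Phi_j(\theta^{(j)})\in W_{j+1}.
\]
The sequence $\gamma_j$ therefore converges, and its limit $\gamma$ satisfies $\theta^\gamma=0$.
\end{proof}

\begin{corollary}\label{cor:null}
Over an algebraically closed field, a coalgebra with homology bounded above has a point if and only if it is non-zero.
\end{corollary}

\begin{proof}
A point splits the counit, so a coalgebra with a point is non-zero. The converse follows from Theorem \ref{thm:null} and Proposition \ref{prop:dict}.
\end{proof}

\section{A coalgebra without points}

In this section $\kk$ is any field of characteristic zero, and we prove Theorem B. We produce approximate solutions of arbitrarily high order that are far from every true solution. We then assemble them in an infinite product.

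We use the following standard form of the bigraded model. Let $\fs$ be a graded Lie algebra with an additional grading by positive weights, or by non-zero multidegrees. It has a \emph{minimal resolution}: a surjective quasi-isomorphism $(L(V),\partial)\to\fs$ that preserves the additional grading, with $\partial$ decomposable. There is a \emph{resolution degree} $V=\bigoplus_{q\geq0}V^{(q)}$, which $\partial$ lowers by one. The suspension of $V^{(q)}$ is the Chevalley--Eilenberg homology $H_{q+1}(\fs)$.

\subsection{Odd Heisenberg algebras}
Fix $N\geq1$ and put $r=2N$. Let $\h$ be the graded Lie algebra with basis
\[
x_1,\dots,x_r\ \text{ in degree }0,\qquad y_1,\dots,y_r,\ z\ \text{ in degree }-1,
\]
whose only non-zero brackets of basis elements are $[x_i,y_i]=-[y_i,x_i]=z$. Give $x_i$ and $y_i$ weight $1$, and give $z$ weight $2$. The element $z$ is a Maurer--Cartan element of $\h$. For a suitable choice of signs, the Chevalley--Eilenberg algebra of $\h$ is
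\[
A=\Lambda(a_1,\dots,a_r)\otimes\kk[b_1,\dots,b_r,c],\qquad dc=\omega=\sum_i a_ib_i ,
\]
with $|a_i|=-1$ and $|b_i|=|c|=0$.

Let $\rho:(L(U),\partial)\to\h$ be the minimal resolution. The space $U$ has countable dimension and lies in degrees $\geq-1$. Since triple brackets vanish in $\h$, the map $\rho$ extends to $\Lh(U)$ and kills $W_3$.

\begin{lemma}[Approximate lifts]\label{lem:approx}
There is an element $\alpha\in L(U)$ of degree $-1$ such that
\[
\rho(\alpha)=z\qquad\text{and}\qquad\partial\alpha+\tfrac12[\alpha,\alpha]\in W_{N+1}.
\]
\end{lemma}

\begin{proof}
Put $R=\Lambda(a)\otimes\kk[b]$. For $j\geq1$, the homology of $A$ at $Rc^j$ is the homology of multiplication by $\omega$ on $R$. This is the Koszul complex of the regular sequence $b_1,\dots,b_r$, so the homology is spanned by $a_1\cdots a_rc^j$, which has weight $r+2j$. In weights $\leq r$, therefore, every class lies in $R$, and its weight equals its polynomial degree. Equivalently, a generator of $L(U)$ of weight $w\leq r$ has resolution degree $w-1$. So a monomial of weight $w\leq r$ and resolution degree $q$ has length $w-q$.

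We construct elements $\alpha_j$ of degree $-1$, weight $2j$ and resolution degree $j-1$, such that
\[
\rho(\alpha_1)=z,\qquad \partial\alpha_j=-\tfrac12\sum_{i=1}^{j-1}[\alpha_i,\alpha_{j-i}] .
\]
Take for $\alpha_1$ any lift of $z$ of resolution degree $0$. For $j\geq2$, the right-hand side is a cycle by the Jacobi identity. It is a boundary because $\h$ vanishes in weight $2j$.

For $j\leq N$, the element $\alpha_j$ has length $j+1$. Put $\alpha=\alpha_1+\dots+\alpha_N$. Then $\rho(\alpha)=z$, and
\[
\partial\alpha+\tfrac12[\alpha,\alpha]=\tfrac12\sum_{i,j\leq N,\ i+j>N}[\alpha_i,\alpha_j]\ \in\ W_{N+1}. \qedhere
\]
\end{proof}

\begin{lemma}[No exact lift]\label{lem:nolift}
Let $B$ be a cdga. If $B\hot(\Lh(U),\partial)$ has a Maurer--Cartan element $\xi$ with $\rho(\xi)=1\otimes z$, then $H_*(B)=0$.
\end{lemma}

\begin{proof}
Let $C$ be the Chevalley--Eilenberg coalgebra of $\h$, and let $\rho':L(s^{-1}\overline C)\to\h$ be the bar-cobar resolution. It is a surjective quasi-isomorphism, so $\rho$ lifts along it, by induction on the weight. Pushing $\xi$ forward, we obtain a Maurer--Cartan element $\xi'$ of $B\hot\Lh(s^{-1}\overline C)$ with $\rho'(\xi')=1\otimes z$.

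The full linear dual of $C$ is the cdga
\[
\widehat A=\Lambda(a_1,\dots,a_r)\otimes\kk[[b_1,\dots,b_r,c]],
\]
which we regard as a discrete augmented cdga. Let $\mathcal{B}=\bigoplus_n\mathcal{B}_n$ be its bar construction, a conilpotent dg Lie coalgebra. Let $Q$ be the cobar construction of $\mathcal{B}$. The counit $\pi:Q\to\widehat A$ is a quasi-isomorphism of cdgas \cite[Chapter 11]{LV}.

The natural pairings between $\mathcal{B}_n$ and $L_n(s^{-1}\overline C)$ are compatible with the differentials, the bracket and the cobracket. Each element of $\mathcal{B}$ involves finitely many $n$. Hence $\xi'$ defines a twisting morphism $\mathcal{B}\to B$, that is, a map of cdgas $F:Q\to B$.

The transpose of $\rho'$ is a map of dg Lie coalgebras $\h^*\to\mathcal{B}_1\oplus\mathcal{B}_2\subset\mathcal{B}$. It induces a map of cdgas $\sigma:A\to Q$. The composite $\pi\sigma$ is the inclusion $A\subset\widehat A$. The composite $F\sigma$ classifies the Maurer--Cartan element $1\otimes z$. It sends $a_i$ and $b_i$ to $0$, and $c$ to a scalar $\lambda=\pm1$.

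For a cdga $E$ under $A$, form the Koszul extension
\[
E[e]=E\otimes\Lambda(e_1,\dots,e_r),\qquad |e_i|=1,\quad de_i=b_i .
\]
It has a finite filtration by shifts of $E$, so this construction preserves quasi-isomorphisms. The element
\[
f=c-\lambda-\sum_ie_ia_i
\]
is a cycle of $A[e]$. It is a unit of $\widehat A[e]$, because $c-\lambda$ is a unit of $\kk[[c]]$ and $\sum e_ia_i$ is nilpotent. Its class is therefore invertible in $H_0(\widehat A[e])\cong H_0(Q[e])$, and so also in $H_0(B[e])$. But $f$ maps to $0$ in $B[e]$. Hence $B[e]$ is acyclic. Since $de_i=0$ in $B[e]$, the cdga $B$ is acyclic as well.
\end{proof}

Write $U^N$ and $\alpha^N$ for the space $U$ and the element $\alpha$ attached to $N$. Let $\g_N$ be the twist of $(\Lh(U^N),\partial)$ by $\alpha^N$.

\begin{corollary}\label{cor:factor}
The curved Lie algebra $\g_N$ is minimal, its curvature lies in $W_{N+1}$, and $-\alpha^N$ is a Maurer--Cartan element. If $H_*(B)\neq0$, then no Maurer--Cartan element of $B\hot\g_N$ lies in $B\hot W_3$.
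\end{corollary}

\begin{proof}
The first sentence follows from Lemma \ref{lem:approx}. If $\eta\in B\hot W_3$ were a Maurer--Cartan element, then $\xi=\alpha^N+\eta$ would contradict Lemma \ref{lem:nolift}.
\end{proof}

\subsection{Restricted products}
A curvature of high order says that $0$ is a good approximate point. We now build an infinite tensor product of coalgebras based at such approximate points.

\begin{proposition}\label{prop:product}
For $N\geq1$, let $\g_N=\Lh(U^N)$ be a minimal curved Lie algebra with curvature in $W_{N+1}$. There is a minimal curved Lie algebra $\p=\Lh(V)$ with
\[
V=\bigoplus_SV^S,\qquad sV^S=\bigotimes_{N\in S}sU^N,
\]
where $S$ runs over the finite non-empty sets of positive integers, such that the following hold.
\begin{enumerate}
\item The Lie map $\pi_N:\p\to\g_N$ that is the identity on $V^{\{N\}}=U^N$ and kills the other generators is a strict morphism.
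\item If every $\g_N$ has a Maurer--Cartan element, then so does $\p/W_{n+1}$ for every $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the unperturbed resolution.} Let $\fs=\bigoplus_NL(U^N)$, with commuting summands. Grade it by finitely supported sequences $\mu=(\mu_N)$ of natural numbers, placing $U^N$ in the multidegree given by the $N$-th basis vector $\epsilon_N$. The Chevalley--Eilenberg homology of $\fs$ is $\bigotimes_N(\kk\oplus sU^N)$. So its minimal resolution $\pi:(L(V),\partial)\to\fs$ has the generators $V^S$ above, in multidegree $\sum_{N\in S}\epsilon_N$.

The map $\pi$ is the identity on $V^{\{N\}}$ and kills $V^S$ for $|S|\geq2$. The elements of $\partial V^S$ involve only the $V^T$ with $T\subsetneq S$. The kernel $J$ of $\pi$ is acyclic, which gives the following rule.

\begin{itemize}
\item[$(*)$] Given a cycle $w\in J$ and an element $\bar y\in\fs$ of matching degree and multidegree, there is $y\in L(V)$ with $\partial y=w$ and $\pi y=\bar y$. When $w=0$ and $\bar y=0$, we always choose $y=0$.
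\end{itemize}

Split the derivations and curvatures of the $\g_N$ by length. This gives derivations $\bar D_\mu$ and elements $\bar\Theta_\mu$ of $\fs$, of multidegree $\mu$. They vanish unless $\mu=j\epsilon_N$ with $j\geq1$, and $\bar D_{j\epsilon_N}$ acts on the $N$-th summand only. They satisfy
\[
\sum_{\nu+\nu'=\mu}\bar D_\nu\bar\Theta_{\nu'}=0,\qquad \sum_{\nu+\nu'=\mu}\bar D_\nu\bar D_{\nu'}=\ad\bar\Theta_\mu .
\]

\emph{Step 2: the perturbation.} We construct derivations $D_\mu$ of degree $-1$ and elements $\Theta_\mu$ of degree $-2$ of $L(V)$, of multidegree $\mu$, with $D_0=\partial$ and $\Theta_0=0$, such that
\begin{enumerate}
\item[(a)] $\pi D_\mu=\bar D_\mu\pi$ and $\pi\Theta_\mu=\bar\Theta_\mu$;
\item[(b)] $\sum_{\nu+\nu'=\mu}D_\nu\Theta_{\nu'}=0$ and $\sum_{\nu+\nu'=\mu}D_\nu D_{\nu'}=\ad\Theta_\mu$;
\item[(c)] if $0<\mu_N\leq N$, then $\Theta_\mu=0$, and $D_\mu V^S=0$ whenever $N\notin S$.
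\end{enumerate}
Fix $\mu\neq0$, and suppose that these are constructed for all $\nu<\mu$ in the componentwise order. Put
\[
w=\sum D_\nu\Theta_{\nu'},\qquad E=\sum D_\nu D_{\nu'},
\]
where both sums run over $\nu+\nu'=\mu$ with $\nu,\nu'\neq0$. Then $E$ is a derivation, $\pi w=0$, and $\pi E=(\ad\bar\Theta_\mu)\pi$.

Let $\delta=\sum_{\nu<\mu}D_\nu$ and $\vartheta=\sum_{\nu<\mu}\Theta_\nu$. The components of $\delta\vartheta$ and of $\delta^2-\ad\vartheta$ vanish in multidegrees $<\mu$, and they are $w$ and $E$ in multidegree $\mu$. Now take the multidegree $\mu$ parts of the identities
\[
\delta(\delta\vartheta)=(\delta^2-\ad\vartheta)\vartheta,\qquad[\delta,\delta^2-\ad\vartheta]=-\ad(\delta\vartheta).
\]
They give $\partial w=0$ and $[\partial,E]=-\ad w$.

By $(*)$, choose $\Theta_\mu$ with $\partial\Theta_\mu=-w$ and $\pi\Theta_\mu=\bar\Theta_\mu$. The derivation $E'=\ad\Theta_\mu-E$ then takes values in $J$ and commutes with $\partial$. We define $D_\mu$ on a basis of each $V^S$, by induction on $|S|$, so that
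\[
\partial D_\mu v=E'v-D_\mu\partial v,\qquad\pi D_\mu v=\bar D_\mu\pi v .
\]
On the subalgebra generated by the $V^T$ with $T\subsetneq S$, we already have $[\partial,D_\mu]=E'$ and $\pi D_\mu=\bar D_\mu\pi$. So $E'v-D_\mu\partial v$ is a cycle of $J$, and $(*)$ applies. This gives (a) and (b).

For (c), suppose $0<\mu_N\leq N$. Let $L'$ be the subalgebra generated by the $V^S$ with $N\notin S$. Consider a decomposition $\mu=\nu+\nu'$ with $\nu,\nu'\neq0$.
\begin{itemize}
\item If $\nu'_N>0$, then $\Theta_{\nu'}=0$ and $D_{\nu'}L'=0$ by induction.
\item If $\nu'_N=0$, then $\Theta_{\nu'}\in L'$ and $D_{\nu'}L'\subset L'$, while $D_\nu L'=0$ by induction.
\end{itemize}
Hence $w=0$ and $EL'=0$. Moreover $\bar D_\mu\pi L'=0$, and $\bar\Theta_\mu=0$ because the curvature of $\g_N$ lies in $W_{N+1}$. Our convention in $(*)$ therefore gives $\Theta_\mu=0$, and then $D_\mu L'=0$ by induction on $|S|$.

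\emph{Step 3: convergence.} Each generator contributes at most $1$ to each coordinate of the multidegree. So a monomial of multidegree $\nu$ has length at least $\max_N\nu_N$.

Let $v\in V^S$, and suppose that $D_\mu v$ has a non-zero component of length $\leq n$. Then $\mu_N\leq n$ for all $N$. By (c), $\mu_N=0$ whenever $N\geq n$ and $N\notin S$. Only finitely many $\mu$ satisfy these conditions. The same argument, with $S$ empty, applies to $\Theta_\mu$. Thus
\[
dv=\sum_\mu D_\mu v,\qquad\theta=\sum_\mu\Theta_\mu
\]
are finite sums in each length, and they belong to $\Lh(V)$. By (b) they define a curved Lie algebra $\p$, and (a) gives (1).

If $\mu\neq0$, then (c) shows that the multidegree of a non-zero $D_\mu v$ or $\Theta_\mu$ has a coordinate $\geq2$. These elements have no linear part, and $\partial$ is decomposable. So $\p$ is minimal.

\emph{Step 4: approximate points.} Let $\p_n$ be the quotient of $\p$ obtained by killing the $V^S$ with $S\not\subset\{1,\dots,n\}$. On $\p_n$, the filtrations by length and by total multidegree define the same topology. For the second filtration, the strict surjection $\p_n\to\g_1\times\dots\times\g_n$ has a kernel whose associated graded is acyclic for $\partial$.

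Lift a Maurer--Cartan element of the product to an element $\eta\in\p_n$. Then $\theta^\eta$ lies in this kernel, and its leading term is a $\partial$-cycle because $d^\eta\theta^\eta=0$. Correcting $\eta$ by successive primitives, we obtain a Maurer--Cartan element $\eta$ of $\p_n$.

Regard $\eta$ as an element of $\p$, through the inclusion of generators. Its curvature in $\p$ is a sum of terms $\Theta_\mu$ and $D_\mu\eta$ with $\mu_N>0$ for some $N>n$. By (c), such a term vanishes unless $\mu_N>N$, and it then has length $>n$. This proves (2).
\end{proof}

\subsection{The example}

\begin{theorem}\label{thm:pointless}
Let $\p$ be the restricted product of the algebras $\g_N$ of Corollary \ref{cor:factor}, and let $P$ be the coalgebra attached to $\p$ by Proposition \ref{prop:dict}(4).
\begin{enumerate}
\item The homology of $P$ is non-zero, has countable dimension, and lies in degrees $\geq0$.
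\item The quotient $\p/W_{n+1}$ has a Maurer--Cartan element for every $n$.
\item If $B$ is a cdga with $H_*(B)\neq0$, then $B\hot\p$ has no Maurer--Cartan element. In particular, $P$ has no point.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\p$ is minimal, $H_*(P)=\kk\oplus sV=\bigotimes_N(\kk\oplus sU^N)$, which gives (1). Assertion (2) is Proposition \ref{prop:product}(2).

For (3), let $\eta$ be a Maurer--Cartan element of $B\hot\p$. Its components of length one and two are finite sums, so they involve finitely many of the spaces $V^S$. Choose $N$ such that $V^{\{N\}}$ is not among them. Then $\pi_N(\eta)$ is a Maurer--Cartan element of $B\hot\g_N$ lying in $B\hot W_3$. This contradicts Corollary \ref{cor:factor}.

A point of $P$ would give a Maurer--Cartan element of $\Oh P$, and hence one of $\p$, by Proposition \ref{prop:dict}.
\end{proof}

\section{Deformation theory}

In this section we combine the two theorems and return to the proposal of \cite{RiL}. For a complete curved absolute $\Li$-algebra $\g$ and a dg Artinian algebra $B$, the space $\mathrm{Def}_\g(B)$ is the integration of the convolution algebra $\mathrm{hom}(B^\circ,\g)$. Here $B^\circ$ is the derived dual coalgebra, whose homology is the finite dimensional space $H_*(B)^*$. The vertices of $\mathrm{Def}_\g(B)$ are the maps $B^\circ\to\Bh\g$.

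A morphism is an \emph{$\alpha$-quasi-isomorphism} if it is bijective on gauge classes of Maurer--Cartan elements and induces an isomorphism on twisted homology at each of them. Write $\Oh_\iota$ for the left adjoint of $\Bh$.

\begin{theorem}\label{thm:def}
Let $\kk$ be a field of characteristic zero, and let $P$ be the coalgebra of Theorem \ref{thm:pointless}.
\begin{enumerate}
\item Let $D$ be a non-zero coalgebra that is strict or has homology bounded above. Then there is no morphism $D\to P$.
\item The coalgebra $P$ does not belong to the subcategory generated under colimits by the strict coalgebras and the coalgebras with homology bounded above.
\item The deformation functors of $\Oh_\iota P$ and of the initial algebra $\Oh_\iota0$ are both empty on every non-zero dg Artinian algebra. The morphism $\Oh_\iota0\to\Oh_\iota P$ is an $\alpha$-quasi-isomorphism, but it is not a weak equivalence.
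\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose first that $H_*(D)$ is bounded above. A morphism $D\to P$ yields a morphism $\Oh D\to\p$. Let $\overline\kk$ be an algebraic closure of $\kk$. By Theorem \ref{thm:null}, the algebra $\overline\kk\hot\Oh D$ has a Maurer--Cartan element. Hence so does $\overline\kk\hot\p$, contradicting Theorem \ref{thm:pointless}.

Suppose now that $D$ is strict. Since $H_*(D)\neq0$, there is a cycle of counit $1$. It lies in a finite dimensional graded subcoalgebra $E$. Then $E+dE$ is a finite dimensional dg subcoalgebra with non-zero homology, and the previous case applies to it.

(2) Consider the coalgebras $D$ for which $\mathrm{Map}(D,0)\to\mathrm{Map}(D,P)$ is an equivalence. This class is closed under colimits. It contains $0$. It also contains the coalgebras in (1), for which both spaces are empty. It does not contain $P$.

(3) We have $\Bh\Oh_\iota P\simeq P$ and $\Bh\Oh_\iota0\simeq0$. The morphism is therefore not a weak equivalence. By (1) applied to $D=B^\circ$, both deformation functors are empty on each non-zero $B$. Taking $B=\kk$, neither algebra has a Maurer--Cartan element, so the morphism is an $\alpha$-quasi-isomorphism.
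\end{proof}

\begin{remark}
The tensor product of coalgebras is their categorical product, so every $C\otimes P$ maps to $P$. Thus $C\mapsto C\otimes P$ is a conservative functor from all coalgebras to those whose deformation functor is empty.
\end{remark}

\begin{remark}
For bounded above coalgebras over an algebraically closed field, Theorem \ref{thm:null} shows that the deformation functor does detect non-triviality. Two refinements are not proved here. We do not show that every $\alpha$-quasi-isomorphism between bounded above coalgebras, taken in all degrees, is a weak equivalence. Over a field that is not algebraically closed, our argument gives a point over the algebraic closure, and we do not show that a finite extension suffices.
\end{remark}

\end{document}
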